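\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title[H\"older exponent of dimension across dynamical spectra]{The local H\"older exponent of Hausdorff dimension across generic dynamical Lagrange and Markov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
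Let $\Lambda$ be a horseshoe, of any dimension, of a generic smooth area-preserving surface diffeomorphism, and let $f$ be a generic function. The associated Lagrange and Markov spectra are known to meet $(-\infty,t)$ in sets of the same Hausdorff dimension $d(t)$, which is continuous in $t$.

We prove that $d$ is locally H\"older wherever it is positive, and we find the optimal exponent: at every point of increase $t$ outside a discrete set, the local H\"older exponent of $d$ equals $d(t)$. An example shows that the discrete set can be non-empty.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical Markov and Lagrange spectra}
To a bi-infinite sequence $(a_n)$ of positive integers one attaches the numbers $[a_n;a_{n+1},\dots]+[0;a_{n-1},a_{n-2},\dots]$. The classical Lagrange spectrum consists of the finite values of their upper limit as $n\to+\infty$, and the Markov spectrum of the finite values of their supremum; see \cite{CF}.

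Moreira \cite{Mo1} proved that the two spectra meet $(-\infty,t)$ in sets of the same Hausdorff dimension, and that this dimension is continuous in $t$. He also noticed that it is not H\"older at $t=3$, where it leaves zero. The question of its local H\"older regularity elsewhere is raised in \cite[\S5.1]{MMPV}. We answer the corresponding question for generic dynamical spectra.

\subsection{Dynamical Markov and Lagrange spectra}
Let $\varphi$ be a $C^2$ diffeomorphism of a compact surface $M$. By a \emph{horseshoe} we mean an infinite, totally disconnected, transitive, locally maximal hyperbolic set $\Lambda$ of saddle type. For $f\in C^1(M,\R)$, the Lagrange and Markov spectra are
$$L_{\varphi,f}=\Big\{\limsup_{n\to+\infty}f(\varphi^nx):x\in\Lambda\Big\},\qquad M_{\varphi,f}=\Big\{\sup_{n\in\Z}f(\varphi^nx):x\in\Lambda\Big\}.$$
They are studied through the compact invariant sets
$$\Lambda_t=\{x\in\Lambda:f(\varphi^nx)\le t\text{ for all }n\in\Z\}.$$
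Indeed, by compactness, $L_{\varphi,f}\subset M_{\varphi,f}$ and $M_{\varphi,f}\cap(-\infty,t]\subset f(\Lambda_t)$. We write $\dim$ for Hausdorff dimension, and $d_u(t)$, $d_s(t)$ for the dimensions of the projections of $\Lambda_t$ to the unstable and stable Cantor sets of $\Lambda$.

Cerqueira, Matheus and Moreira \cite{CMM} treated generic conservative $\varphi$ with $\dim\Lambda<1$. For an open and dense set of $f$, they showed that both spectra meet $(-\infty,t)$ in sets of dimension $2d_u(t)$, and that $d_u$ is continuous. Lima, Moreira and Villamil \cite{LMV} removed the assumption $\dim\Lambda<1$: for a residual set of $f$, the common dimension is the continuous function $\min\{1,2d_u(t)\}$. Neither theorem gives a modulus of continuity.

\subsection{Statement of the main result}
Let $\varphi_0$ be a $C^\infty$ diffeomorphism preserving an area form, with a horseshoe $\Lambda_0$ of any dimension. Let $\cU$ be a small open neighborhood of $\varphi_0$ among such diffeomorphisms, and let $\Lambda$ be the continuation of $\Lambda_0$ for $\varphi\in\cU$.

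We call $f$ \emph{transverse} at $x\in\Lambda$ if $Df(x)$ vanishes on neither $E^s_x$ nor $E^u_x$. For $r\ge2$, let $\cR_{\varphi,\Lambda}$ be the set of $f\in C^r(M,\R)$ that have no critical point in $\Lambda$ and are transverse at all points of $\Lambda_t$ whenever $\dim\Lambda_t<1$. This set is residual (Proposition \ref{p.R}). When $\dim\Lambda<1$, it is the open and dense set used in \cite{CMM}.

The \emph{local H\"older exponent} of a function at $t$ is the supremum of the $\gamma\ge0$ for which the function is $\gamma$-H\"older on some neighborhood of $t$. A \emph{point of increase} of a non-decreasing function is a point at which it is not locally constant.

\begin{theorem}\label{t.A}
If $\cU$ is small enough, there is a residual set $\cU^{**}\subset\cU$ such that the following holds for all $\varphi\in\cU^{**}$ and $f\in\cR_{\varphi,\Lambda}$.
\begin{enumerate}
\item[(a)] The function $d(t):=\min\{1,\dim\Lambda_t\}$ is continuous, and
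$$d(t)=\dim(L_{\varphi,f}\cap(-\infty,t))=\dim(M_{\varphi,f}\cap(-\infty,t)).$$
\item[(b)] It is locally H\"older on $(t_0,\infty)$, where $t_0=\max\{t:d(t)=0\}$.
\item[(c)] There is a set $\cE\subset(t_0,\infty)$, with finitely many points in $[t_0+\eps,\infty)$ for each $\eps>0$, such that the local H\"older exponent $\alpha(t)$ of $d$ satisfies
$$\alpha(t)=d(t)\qquad\text{at every point of increase }t\notin\cE.$$
\end{enumerate}
\end{theorem}

Item (a) is, up to the choice of the generic sets, the theorem of \cite{CMM,LMV}. Items (b) and (c) are new. With no genericity assumption we obtain half of the exponent.

\begin{theorem}\label{t.B}
Let $\Lambda$ be a horseshoe of an area-preserving $C^2$ diffeomorphism, and let $f\in C^1(M,\R)$ have no critical point in $\Lambda$. Then $d_u(t)=d_s(t)=\frac12\dim\Lambda_t$ is continuous, and it is locally H\"older on the half-line $\{d_u>0\}$. Its local H\"older exponent is at least $d_u(t)$, except on a set with no accumulation point in that half-line.
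\end{theorem}

The exceptional set in Theorem \ref{t.A} cannot be omitted.

\begin{proposition}\label{p.example}
For every $\varphi\in\cU^{**}$ there are $f\in\cR_{\varphi,\Lambda}$ and a point of increase $t_*$ with $0<\alpha(t_*)<d(t_*)<1$.
\end{proposition}

\begin{remark}
We do not know whether $\cE$ can be taken empty for a smaller residual set of functions. Theorem \ref{t.A} does not cover the classical spectra, which come from one specific map.
\end{remark}

\begin{remark}
The identity ``exponent equals value'' was proved by Carminati and Tiozzo \cite{CT} for the circle map $x\mapsto dx$ with a hole $(0,t)$, and by Tiozzo \cite{Ti} for the entropy of real unimodal maps. In \cite{CT} it is asked how universal the phenomenon is. Bandtlow and Rugh \cite{BR} obtained H\"older bounds for interval maps with holes, with a loss governed by the order of a pole; the set $\cE$ reflects the same mechanism. In those works the boundary of the hole is finite. Here it is a curve, and the exponent depends on how this curve slices a fractal set.
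\end{remark}

\section{Proof of the main result}

Raising the level from $t-\eps$ to $t$ lets orbits enter a strip of width $\eps$. We first bound the gain in dimension by the mass of this strip (\S\S\ref{ss.bouquets}--\ref{ss.holder}), building on the critical windows of \cite{LMV}. Up to arbitrarily small losses in the exponent, the mass is always at most $\eps^{d_u(t)}$. For generic $\varphi$, a slicing estimate improves this to $\eps^{d(t)}$ (\S\ref{ss.slicing}). The opposite inequality for the exponent follows by Moreira's argument from \cite{Mo1}.

Until \S\ref{ss.slicing}, $\varphi$ and $f$ are as in Theorem \ref{t.B}. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Some preliminaries}
Using a Markov partition of small diameter, we identify $\Lambda$ with a subshift of finite type and $\varphi$ with the shift. All words are admissible. The \emph{past} and \emph{future} of $x$ are $(x_j)_{j\le0}$ and $(x_j)_{j\ge0}$. If $x_0=y_0$, then $[x,y]$ is the point with the past of $x$ and the future of $y$.

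Choose a metric for which $\psi=\log\|D\varphi|_{E^u}\|>0$. The \emph{scale} $\lambda(w)$ of a word $w$ of length $\ell$ is the minimum of $\sum_{j=0}^{\ell-1}\psi(\varphi^jx)$ over the $x$ with $x_0\dots x_{\ell-1}=w$. The empty word has scale $0$. By bounded distortion,
\begin{equation}\label{e.dist}
\lambda(u)+\lambda(v)\le\lambda(uv)\le\lambda(u)+\lambda(v)+c_1.
\end{equation}
Since $\varphi$ preserves area, the stable and unstable intervals of $w$ both have size comparable to $e^{-\lambda(w)}$; see \cite[Chapter 4]{PT} and \cite[\S2.1]{CMM}. Thus, if $x_{-p}\dots x_q$ is the maximal block around $0$ on which $x$ and $y$ agree,
\begin{equation}\label{e.metric}
\operatorname{dist}(x,y)\asymp\max\{e^{-\lambda(x_{-p}\dots x_0)},e^{-\lambda(x_0\dots x_q)}\}.
\end{equation}

For an integer $n\ge0$, the \emph{$n$-square} of $x$ is the cylinder given by $x_{-p}\dots x_q$, where $p,q\ge0$ are minimal with $\lambda(x_{-p}\dots x_0)\ge n$ and $\lambda(x_0\dots x_q)\ge n$. The $n$-squares form nested partitions of $\Lambda$ into sets of diameter $O(e^{-n})$. There are $c_2,c_3$ such that the word of any $n$-square has scale within $c_2$ of $2n$, and $f$ oscillates by at most $c_3e^{-n}$ on it.

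The \emph{weight} at exponent $s>0$ of a set of words is $\sum_w e^{-s\lambda(w)}$. By \eqref{e.dist}, weights are submultiplicative under concatenation.

For a compact invariant set $X\subset\Lambda$, let $\cW(X)$ be the set of words occurring in $X$, including the empty word. Let $Z_X(s)$ be its weight, and $N_X(n)$ the number of its words of scale at most $n$. Cutting a word after its longest prefix of scale at most $n$ gives $N_X(n+n')\le CN_X(n)N_X(n')$, with $C$ independent of $X$. Therefore
$$D(X):=\lim_{n\to\infty}\tfrac1n\log N_X(n)=\inf_{n\ge1}\tfrac1n\log(CN_X(n))\in[0,1].$$
We will use the following consequences.
\begin{itemize}
\item $D(X)$ is the abscissa of convergence of $Z_X$. If $D(X)>0$, then $Z_X(s)\ge c/(s-D(X))$ for $s>D(X)$.
\item If $X_i\downarrow X$, then $D(X_i)\to D(X)$, since $N_{X_i}(n)=N_X(n)$ for large $i$. In particular, $X$ lies in subshifts of finite type $X'$ with $D(X')$ arbitrarily close to $D(X)$.
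\item $X$ meets at most $CN_X(n)^2$ $n$-squares, so $\dim X\le2D(X)$. Its stable and unstable projections have dimension at most $D(X)$.
\end{itemize}
We put $D(t)=D(\Lambda_t)$. This function is non-decreasing and right-continuous.

\subsection{Approximation of $\Lambda_t$ by complete subshifts}\label{ss.bouquets}
Fix $m\ge1$ and call the words of length $2m$ \emph{vertices}. A \emph{path} is a word $x_{-m}\dots x_{\ell+m-1}$ with $\ell\ge0$. It goes from the vertex $x_{-m}\dots x_{m-1}$ to the vertex $x_{\ell-m}\dots x_{\ell+m-1}$, and its \emph{core} is $x_0\dots x_{\ell-1}$. A path is determined by its core and its endpoints. Its scale and weight are those of its core. Paths with matching endpoints are concatenated by concatenating their cores.

The path is \emph{below $t$} if $f(\varphi^jy)<t$ for all $0\le j<\ell$ and all $y\in\Lambda$ with $y_{-m}\dots y_{\ell+m-1}=x_{-m}\dots x_{\ell+m-1}$. Concatenation preserves this property. By compactness, a path below $t$ is below some $t'<t$.

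A \emph{bouquet} at $v$ is a finite non-empty set $\cB$ of loops at $v$ with non-empty cores, none of which is a prefix or a suffix of another. Put
$$\Delta(\cB)=\frac{\log\#\cB}{c_1+\max_{\omega\in\cB}\lambda(\omega)},\qquad D_v(t)=\sup\Delta(\cB),$$
where the supremum is over the bouquets at $v$ below $t$, and is $0$ if there are none.

\begin{lemma}\label{l.bouquet}
Let $\cB$ be a bouquet at $v$.
\begin{enumerate}
\item[(i)] For any loop $\omega$ at $v$, the set of points $\dots\omega_{-2}\omega_{-1}\omega\omega_1\omega_2\dots$, with $\omega_i\in\cB$ and $\omega$ starting at position $0$, has dimension at least $2\Delta(\cB)$.
\item[(ii)] If a compact invariant set $X$ contains all bi-infinite concatenations of loops of $\cB$, both its projections have dimension at least $\Delta(\cB)$. In particular, $D_v(t)\le D(t)$.
\item[(iii)] For $D_v(t)<s\le2$, the loops at $v$ below $t$ have weight at most $C/(s-D_v(t))$, with $C$ independent of $v,t,s$.
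\end{enumerate}
\end{lemma}

\begin{proof}
Choose the $\omega_i$ independently and uniformly. By \eqref{e.dist} and the prefix condition, an initial word of the future with scale at least $n$ determines at least $n/(c_1+\max\lambda)-C$ of the $\omega_i$. So it has probability at most $Ce^{-\Delta(\cB)n}$. The same holds for the past, by the suffix condition. The mass distribution principle and \eqref{e.metric} give (i) and (ii).

For (iii), fix an integer $q\ge1/\min\psi$. Consider the non-trivial loops at $v$ below $t$ with scale in $[n,n+1)$. By \eqref{e.dist}, those whose lengths lie in a given class modulo $q$ form a bouquet, if there are any. So there are at most $qe^{D_v(t)(n+1+c_1)}$ such loops. Now sum over $n$.
\end{proof}

\subsection{Critical words}
An $n$-square is \emph{critical} at level $t$ if it meets $\Lambda_t\cap\{f\ge t-6c_3e^{-n}\}$. Its word is then a \emph{critical word of depth $n$}. Let $S(t,n)$ be the number of critical $n$-squares. We call $\beta$ a \emph{slice exponent at $t_1$} if, for every $\eta>0$, we have $S(t,n)\le Ce^{(\beta+\eta)n}$ for all $n$ and all $t$ in a neighborhood of $t_1$.

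\begin{lemma}\label{l.crude}
For every $t_1$, the number $D(t_1)$ is a slice exponent at $t_1$.
\end{lemma}

\begin{proof}
Since $Df\ne0$ on $\Lambda$, we can partition $\Lambda$ into finitely many squares on each of which $|f(x)-f(y)|\ge c\operatorname{dist}(x,y)$, either along all unstable leaves or along all stable leaves. Consider a square of the first kind, and let $n$ be large.

Let $x,y$ be points of this square where $|f-t|\le6c_3e^{-n}$, and whose pasts agree up to scale $n$. Then $[x,y]$ is in the $n$-square of $y$, so $|f([x,y])-f(x)|\le Ce^{-n}$. As $[x,y]$ is on the unstable leaf of $x$, we get $\operatorname{dist}(x,y)\le Ce^{-n}$. Hence each past word of scale $n$ belongs to boundedly many critical $n$-squares.

Squares of the second kind are symmetric. Thus $S(t,n)\le CN_{\Lambda_t}(n)$, and the right continuity of $D$ concludes the proof.
\end{proof}

Define
$$\kappa_n(t,s)=S(t,n)\,e^{-s(2n-c_2)}\Big(\sum_{u\in\cW(\Lambda_t),\ \lambda(u)\le2n+c_2}e^{-s\lambda(u)}\Big)^2.$$
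Let $\beta$ be a slice exponent at $t_1$ and let $0<\eta<D(t_1)$. For $t$ near $t_1$ we have $N_{\Lambda_t}(n)\le Ce^{(D(t_1)+\eta)n}$. So, for $D(t_1)-\eta\le s\le2$, the sum in parentheses is at most $Ce^{4\eta n}$, and
\begin{equation}\label{e.kappa}
\kappa_n(t,s)\le Ce^{-(2D(t_1)-\beta-11\eta)n}.
\end{equation}

Fix an integer $n_0$. A word is \emph{covered} if each of its positions lies in a subword that is critical of depth greater than $n_0$. The empty word is covered. The \emph{depth} of a non-empty covered word is the largest depth of its critical subwords.

\begin{lemma}\label{l.covered}
Suppose that $\sum_{n>n_0}\kappa_n(t,s)\le1/4$. Then the covered words have weight at most $2$, and those of depth $n$ have weight at most $4\kappa_n(t,s)$.
\end{lemma}

\begin{proof}
Write a covered word of depth $n$ as $uwu'$, with $w$ critical of depth $n$. Write $u=u_1u_2$, where $u_1$ is the longest covered prefix of $u$.

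If $u_2$ is non-empty, its first letter lies in a critical subword $w'$ of $uwu'$ with depth in $(n_0,n]$. By the maximality of $u_1$, the subword $w'$ is not contained in $u$. Hence it contains $u_2$, so that $u_2\in\cW(\Lambda_t)$ and $\lambda(u_2)\le2n+c_2$. The word $u'$ splits in the symmetric way.

Let $H_\ell$ be the weight of the covered words of length at most $\ell$. We have shown that the covered words of depth $n$ and length at most $\ell+1$ have weight at most $H_\ell^2\kappa_n(t,s)$. Thus $H_0=1$ and $H_{\ell+1}\le1+H_\ell^2/4$. By induction $H_\ell\le2$, and both claims follow.
\end{proof}

\subsection{H\"older continuity of $D(t)$}\label{ss.holder}
Fix $t_1$ with $D(t_1)>0$. Apply \eqref{e.kappa} with $\beta=D(t_1)$ and $\eta=D(t_1)/22$. We obtain an open interval $J\ni t_1$ and numbers $0<s_0<D(t_1)$ and $\gamma_0>0$ with
\begin{equation}\label{e.crude}
\kappa_n(t,s)\le Ce^{-\gamma_0n}\qquad(t\in J,\ s_0\le s\le2).
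\end{equation}
Choose $n_0$ so that Lemma \ref{l.covered} applies to all these $(t,s)$. Then choose $m$ so that $n_0$-squares depend only on the coordinates in $[-m,m]$. Let $k$ be the number of vertices.

For $t\in J$, $s\in[s_0,2]$ and an integer $R>n_0$, put
$$\eps=c_3e^{-R},\qquad \bar\kappa=\sum_{n\ge R}\kappa_n(t,s).$$
Let $\cL\ge1$ be the maximum over $v$ of the weight of the loops at $v$ below $t-\eps$.

\begin{lemma}\label{l.main}
\begin{enumerate}
\item[(i)] There is $C$, independent of $t,s,R$, such that $\bar\kappa\cL^k\le1/C$ implies $Z_{\Lambda_t}(s)\le e^{CR}\cL^k$.
\item[(ii)] For all but finitely many $t_2\in J$ there is $C'$ such that, for $t$ near $t_2$ and $R$ large, $\cL<\infty$ and $\bar\kappa\cL\le1/C'$ imply $Z_{\Lambda_t}(s)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the paths whose core is a single letter or a non-empty covered word. Such a path is a \emph{good atom} if it is below $t-\eps$. It is a \emph{deep atom} if it is below $t+2\eps$ and its core is a covered word of depth at least $R$. By Lemma \ref{l.covered}, the atoms have bounded weight, and the deep ones have weight at most $4k^2\bar\kappa$. Let $P$ be the weight of all concatenations of atoms, including the trivial paths. We claim that
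\begin{equation}\label{e.ZP}
Z_{\Lambda_t}(s)\le e^{CR}P.
\end{equation}

Let $w=x_0\dots x_{\ell-1}$ with $x\in\Lambda_t$. For $0\le j<\ell$, let $n_j$ be the least $n\ge n_0$ such that $t-f(\varphi^jx)>2c_3e^{-n}$ or $n=R$. Let $Q_j$ be the $n_j$-square of $\varphi^jx$, and let $I_j\ni j$ be the interval of coordinates of $x$ that it prescribes. Then:
\begin{itemize}
\item $f<t+2\eps$ on $Q_j$, and $f<t-\eps$ on $Q_j$ if $n_j<R$;
\item if $n_j=n_0$, then $I_j\subset[j-m,j+m]$;
\item if $n_j>n_0$, then $t-f(\varphi^jx)\le2c_3e^{-(n_j-1)}$, so $Q_j$ is critical.
\end{itemize}
Let $U$ be the union of the $I_j$ with $n_j>n_0$. Cut $[0,\ell-1]\cup U$ into blocks: the maximal intervals of $U$, and the single positions outside $U$. Each block carries a covered word or a letter.

Every block other than the first and the last lies in $[0,\ell-1]$. Add $m$ letters of $x$ on each side of such a block. The resulting path contains $I_j$ for every $j$ in the block. It is therefore a good atom if all these $n_j$ are less than $R$, and a deep atom otherwise.

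So the word on $[0,\ell-1]\cup U$ consists of at most two end blocks and the core of a concatenation of atoms. Such words have weight at most $CP$. We recover $w$ by deleting at most $CR$ letters at each end. This proves \eqref{e.ZP}.

(i) In a concatenation of good atoms, go to the last junction at which the initial vertex occurs, take the next atom, and repeat from the new vertex. This writes the path as at most $k$ loops below $t-\eps$, separated by single atoms. Hence the concatenations of good atoms have weight $G\le C\cL^k$. Splitting at the deep atoms gives
$$P\le G\sum_{i\ge0}(4k^2\bar\kappa G)^i.$$
Together with \eqref{e.ZP}, this proves (i).

(ii) Write $v\to_\tau v'$ if some path below $\tau$ goes from $v$ to $v'$. This is a preorder on a finite set, and it grows with $\tau$. So it is locally constant in $\tau$ outside a finite set. Take $t_2$ outside this set, and $t^-<t_2<t^+$ such that the preorder is constant on $[t^-,t^+]$. We may assume that $t^-\le t-\eps$ and $t+2\eps\le t^+$.

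Call $v,v'$ equivalent if $v\to v'\to v$, and fix a path below $t^-$ for each ordered pair of equivalent vertices. Appending these fixed paths closes any path with equivalent endpoints into a loop. So the paths below $t-\eps$ with equivalent endpoints have weight $G'\le C''\cL$.

All atoms are below $t^+$. Hence a concatenation contains fewer than $k$ atoms with inequivalent endpoints. The stretches between these atoms stay in one class, so they have weight at most $G'\sum_{i\ge0}(4k^2\bar\kappa G')^i$. This is finite when $\bar\kappa\cL$ is small, and then $P<\infty$.
\end{proof}

A related finiteness property of connections between subhorseshoes is studied in \cite{Vi}.

\begin{proposition}\label{p.holder}
The function $D$ is continuous, and locally H\"older on $\{D>0\}$. If $D(t)>0$, then $D(t)=\max_vD_v(t)$ for a suitable $m$.

Moreover, there is a set $\cE_0\subset\{D>0\}$, with no accumulation point in $\{D>0\}$, with the following property. If $D(t)>0$, $t\notin\cE_0$ and $\beta$ is a slice exponent at $t$, then the local H\"older exponent of $D$ at $t$ is at least $2D(t)-\beta$.
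\end{proposition}

\begin{proof}
We keep the notation above. By Lemma \ref{l.bouquet}(iii),
\begin{equation}\label{e.L}
\cL\le C/\big(s-\max_vD_v(t-\eps)\big)
\end{equation}
when the denominator is positive. By \eqref{e.crude}, $\bar\kappa\le C\eps^{\gamma_0}$. So, if $C_1$ and then $R$ are large, Lemma \ref{l.main}(i) applies with $s$ equal to the right-hand side of the following inequality, and proves it:
\begin{equation}\label{e.holder}
D(t)\le\max\Big\{s_0,\ \max_vD_v(t-\eps)+C_1\eps^{\gamma_0/k}\Big\}\qquad(t\in J).
\end{equation}
Take $t=t_1$ and let $R\to\infty$. Since $D(t_1)>s_0$ and $D_v\le D$, we find that $D(t_1)=\max_vD_v(t_1)$ and that $D$ is left-continuous at $t_1$. Left continuity is trivial where $D=0$, so $D$ is continuous.

Now shrink $J$ so that $D>s_0$ on $J$. Then \eqref{e.holder} gives $D(t)-D(t-\eps)\le C_1\eps^{\gamma_0/k}$ for $t\in J$ and $\eps=c_3e^{-R}$ with $R$ large. As $D$ is monotone, it is H\"older near $t_1$.

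Finally, let $t_2\in J$ be as in Lemma \ref{l.main}(ii), and let $\beta<2D(t_2)$ be a slice exponent at $t_2$. Take $\eta$ so small that $s_2=D(t_2)-\eta\ge s_0$ and $\gamma=2D(t_2)-\beta-11\eta>0$. By \eqref{e.kappa} at $t_2$, we have $\bar\kappa\le C\eps^\gamma$ for $t$ near $t_2$ and $s\ge s_2$. Using \eqref{e.L} and Lemma \ref{l.main}(ii) as before, we get
$$D(t)\le\max\{s_2,\ D(t-\eps)+C_2\eps^\gamma\}.$$
Since $D>s_2$ near $t_2$, the function $D$ is $\gamma$-H\"older there. As $\eta$ is arbitrary, the last assertion fails at only finitely many points of $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}]
Lemma \ref{l.bouquet} and the equality $D(t)=\max_vD_v(t)$ give $d_u(t)=d_s(t)=D(t)$ and $\dim\Lambda_t=2D(t)$. The rest follows from Proposition \ref{p.holder} and Lemma \ref{l.crude}.
\end{proof}

\subsection{Slices of generic horseshoes and construction of $\cU^{**}$}\label{ss.slicing}
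We now improve Lemma \ref{l.crude} for generic $\varphi$.

\begin{proposition}\label{p.slice}
There is a residual set $\cU^{**}\subset\cU$ with the following property. Let $\varphi\in\cU^{**}$, let $X\subset\Lambda$ be compact and invariant, and let $f\in C^1(M,\R)$ be transverse on a compact set $Y\subset X$. For all $K,\eta>0$ there is $C$ such that, for all $t$ and $n$, the number of $n$-squares meeting $Y\cap\{|f-t|\le Ke^{-n}\}$ is at most
$$C\exp\big((\max\{0,2D(X)-1\}+\eta)n\big).$$
\end{proposition}

This is the bound in Furstenberg's intersection conjecture \cite{Fu}, proved for $\times2$- and $\times3$-invariant sets by Shmerkin \cite{Sh} and Wu \cite{Wu}; see \cite{SU} for non-homogeneous versions. Some genericity is needed, as the diagonal of a symmetric linear horseshoe shows. Our proof combines Furstenberg's magnification of a large slice with a parameter count. Perturbations are also used to destroy multiple intersections of Cantor sets in \cite{Mo2}.

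The set $\Lambda_0$ has a neighborhood made of finitely many disjoint coordinate discs, which we regard as an open subset of $\R^2$. We take $\cU$ and the Markov partition small enough that the same coding, metric and cone fields serve for all $\varphi\in\cU$. A symbolic sequence then names a point of $\Lambda$ for each $\varphi$.

Let $W^u(a)$ be the set of sequences with the same past as $a$, and $W^s(b)$ the set of those with the same future as $b$. From here to the end of this subsection, subscripts on $a$ and $b$ label points. For $a_*,a\in W^u(a_0)\setminus\{a_0\}$, put
$$\rho^u_N(a_0,a_*,a)=\log\frac{|\varphi^{-N}a-\varphi^{-N}a_0|}{|\varphi^{-N}a_*-\varphi^{-N}a_0|}.$$
Define $\rho^s_N$ in the same way on $W^s(b_0)$, using $\varphi^N$. Their limits are ratios in the limit geometries of \cite{MY}. These expressions make sense for all maps $\varphi$ in a $C^5$ ball around $\varphi_0$, conservative or not.

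\begin{lemma}\label{l.ratio}
There is $\theta<1$ such that the following holds for $\varphi$ in a small $C^5$ ball around $\varphi_0$, with constants $C$ that are uniform on compact sets of triples.
\begin{enumerate}
\item[(i)] $\rho^u_N$ converges to a limit $\rho^u$, and $|\rho^u-\rho^u_N|\le C\theta^N$.
\item[(ii)] $\rho^u$ is Lipschitz in $a\in W^u(a_0)$. It changes by at most $C\theta^N$ if the three sequences are changed only outside $[-N,N]$.
\item[(iii)] $\rho^u$ is $C^1$ in $\varphi$, the derivative $\partial_\varphi\rho^u$ is jointly continuous in $\varphi$ and the triple, and $\|\partial_\varphi\rho^u-\partial_\varphi\rho^u_N\|\le C\theta^N$.
\end{enumerate}
The same holds for $\rho^s$.
\end{lemma}

\begin{proof}
We allow $\theta$ to increase during the proof. For $x\ne y$ on a local unstable manifold, let $\Psi(x,y)=\log(|\varphi^{-1}x-\varphi^{-1}y|/|x-y|)$. These manifolds are uniformly $C^2$, so $\Psi$ is uniformly Lipschitz along each of them. We have
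$$T_n:=\rho^u_{n+1}-\rho^u_n=\Psi(\varphi^{-n}a_0,\varphi^{-n}a)-\Psi(\varphi^{-n}a_0,\varphi^{-n}a_*).$$
Hence $|T_n|\le C\theta^n$, and $T_n$ is $C\theta^n$-Lipschitz in $a$. This gives (i) and the first part of (ii).

A change outside $[-N,N]$ moves the $n$th preimages of the points by at most $C\theta^{N-n}$. The chords in $\rho^u_n$ have length at least $ce^{-C_0n}$, where $C_0$ depends only on $\varphi_0$. Taking $n$ to be a small fixed multiple of $N$ and using (i) completes (ii).

For (iii), we first bound two derivatives of $\Psi$ in $\varphi$, for fixed itineraries. By the implicit function theorem in $\ell^\infty$, as in the proof of structural stability, the point with a given itinerary is a $C^2$ function of $\varphi$, with bounds independent of the itinerary. The same is then true of the matrices
$$A_j=\int_0^1D\varphi\big((1-\tau)\varphi^jx+\tau\varphi^jy\big)\,d\tau\qquad(j<0).$$
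The matrix $A_j$ sends the chord $\varphi^jy-\varphi^jx$ to the next chord, and contracts the unstable cone projectively at a uniform rate. So the sequence of directions of the chords is the fixed point of a uniform contraction depending smoothly on $(A_j)$. It therefore has two uniformly bounded derivatives in $\varphi$. So does $\Psi(x,y)$, which is minus the logarithm of the expansion of $A_{-1}$ along a chord.

A function on a ball that is bounded by $\delta\le1$, and has bounded second derivative, has first derivative $O(\sqrt\delta)$ on a smaller ball. Applied to $T_n$, this gives $\|\partial_\varphi T_n\|\le C\theta^{n/2}$. Applied to the difference of the values of $T_n$, or of $\rho^u_0$, at two nearby triples, it gives continuity of the derivative in the triple. Summing over $n$ proves (iii).
\end{proof}

Fix a subshift of finite type $X\subset\Lambda$ and an integer $k\ge1$. A \emph{configuration} is a tuple of sequences
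$$z=(a_0,a_*,a_1,\dots,a_k;\ b_0,b_*,b_1,\dots,b_k)$$
with $a_*,a_i\in W^u(a_0)\setminus\{a_0\}$ and $b_*,b_i\in W^s(b_0)\setminus\{b_0\}$. We require, for $1\le i\le k$, that the future of $a_i$ and the past of $b_i$ each occur in $X$. Configurations form a locally compact, totally disconnected space that does not depend on $\varphi$. Put
$$F(\varphi,z)=\big(\rho^u(a_0,a_*,a_i)-\rho^s(b_0,b_*,b_i)\big)_{1\le i\le k}\in\R^k.$$

Given smooth Hamiltonian vector fields $v_1,\dots,v_k$ and $\xi\in\R^k$, let $h_\xi$ be the composition of their time-$\xi_i$ maps. We call $(\varphi,z)$ \emph{regular} if the fields can be chosen so that $\xi\mapsto F(\varphi\circ h_\xi,z)$ has invertible derivative at $0$.

\begin{lemma}\label{l.regular}
Suppose that, for each $1\le i\le k$:
\begin{enumerate}
\item[(I1)] $a_i$ is not periodic, and is not on the orbit of any other entry of $z$;
\item[(I2)] $\operatorname{dist}(a_i,\varphi^{-n}a_0)$ and $\operatorname{dist}(a_i,\varphi^nb_0)$ are at least $e^{-o(n)}$ as $n\to+\infty$.
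\end{enumerate}
Then $(\varphi,z)$ is regular.
\end{lemma}

\begin{proof}
Fix $i$. Rescaling a bump function gives a Hamiltonian field $v$, supported in the $\delta$-ball around $a_i$, such that $v(a_i)$ is a unit unstable vector, $|v|\le C$ and $\|v\|_{C^5}\le C\delta^{-5}$. We compose $\varphi$ with the flow of $v$, and use a dot for the derivative at time $0$. Constants may depend on $z$ but not on $\delta$.

The velocity $V(x)$ of $x\in\Lambda$ satisfies $V(\varphi x)=D\varphi(V(x)+v(x))$. So its unstable and stable components are
$$V^u(x)=-\sum_{n\ge0}D\varphi^{-n}v^u(\varphi^nx),\qquad V^s(x)=\sum_{n\ge1}D\varphi^{n}v^s(\varphi^{-n}x).$$
By (I1) and dominated convergence, as $\delta\to0$ we have $|V^u(a_i)|\to1$, while $V\to0$ at all other entries of $z$.

Let $N=\lceil C_1\log(1/\delta)\rceil$, with $C_1$ so large that $\theta^N\delta^{-5}\to0$. By Lemma \ref{l.ratio}(iii), replacing $\rho^u,\rho^s$ by $\rho^u_N,\rho^s_N$ changes $\dot F$ by $o(1)$.

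Let $N'\le\infty$ be the first $n\ge1$ at which the support of $v$ contains $\varphi^{-n}a$ for an $a$-entry, or $\varphi^nb$ for a $b$-entry. These orbits converge exponentially to those of $a_0$ and $b_0$. So (I1) and (I2) give $N'/N\to\infty$. For every $a$-entry it follows that
$$V^u(\varphi^{-N}a)=D\varphi^{-N}V^u(a),\qquad|V^s(\varphi^{-N}a)|\le C\theta^{N'-N}.$$
For $a\ne a_0$, the chord $\varphi^{-N}a-\varphi^{-N}a_0$ makes an angle $o(1)$ with $E^u$. By bounded distortion, its length is comparable to $\|D\varphi^{-N}|_{E^u}\|$ at both $a$ and $a_0$. This length is at least $ce^{-CN}$, so the stable components are negligible compared with it. Consequently, the derivative of $\log|\varphi^{-N}a-\varphi^{-N}a_0|$ tends to $0$ if $a\ne a_i$, and has modulus between two positive constants if $a=a_i$.

Symmetrically, $V^s(\varphi^Nb)=D\varphi^NV^s(b)$ and $|V^u(\varphi^Nb)|\le C\theta^{N'-N}$ for every $b$-entry. So the derivative of $\log|\varphi^Nb-\varphi^Nb_0|$ tends to $0$ for every $b\ne b_0$.

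Thus the $i$th coordinate of $\dot F$ is bounded away from $0$ and $\infty$, and the others tend to $0$. For small $\delta$, the $k$ fields obtained in this way give an invertible matrix.
\end{proof}

Fix an integer $c_4$ with $\theta^{c_4}\le e^{-1}$, and a reference map $\varphi_1\in\cU$. We partition the configurations into \emph{$n$-pieces} by prescribing:
\begin{itemize}
\item the coordinates in $[-c_4n,c_4n]$ of $a_0,a_*,b_0,b_*$;
\item for each $1\le i\le k$, the shortest initial word of the future of $a_i$, and the shortest final word of the past of $b_i$, with $\varphi_1$-scale at least $n$.
\end{itemize}
For $\eta>0$, the number of $n$-pieces is at most $C\exp((c_5+k(2D_{\varphi_1}(X)+\eta))n)$. The constant $c_5$ is independent of $k$, $\eta$ and $\varphi_1$.

\begin{lemma}\label{l.generic}
Let $(\varphi_1,z_1)$ be regular and $0<\eta<1$. There are an open set $\cV\ni\varphi_1$ and a compact open set $\cZ\ni z_1$ with the following properties. For $\varphi\in\cV$, all words satisfy $|\lambda_\varphi-\lambda_{\varphi_1}|\le\eta\lambda_{\varphi_1}$. For $\varphi$ in a residual subset of $\cV$, there are infinitely many $n$ for which $\{z\in\cZ:F(\varphi,z)=0\}$ meets at most
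\begin{equation}\label{e.pieces}
\exp\big((c_5+k(2D_{\varphi_1}(X)-1+3\eta))n\big)
\end{equation}
$n$-pieces.
\end{lemma}

\begin{proof}
The first property holds for small $\cV$, because $\psi$, as a function of the itinerary, is positive and varies continuously with $\varphi$ in the uniform norm. By Lemma \ref{l.ratio}(iii), we can also arrange that $\partial_\xi F(\varphi\circ h_\xi,z)$ stays very close to a fixed invertible matrix for $\varphi\in\cV$, $z\in\cZ$ and small $\xi$. Then
\begin{equation}\label{e.bilip}
|F(\varphi\circ h_\xi,z)-F(\varphi\circ h_{\xi'},z)|\ge c|\xi-\xi'|.
\end{equation}

Let $z,z'\in\cZ$ lie in the same $n$-piece, with $n$ large. To pass from $z$ to $z'$, first replace $a_0,a_*,b_0,b_*$ by $a_0',a_*',b_0',b_*'$, and $a_i,b_i$ by $[a_0',a_i]$, $[b_i,b_0']$. This changes coordinates only outside $[-c_4n,c_4n]$. Then move these last points to $a_i',b_i'$ along their leaves, by distances $O(e^{-(1-\eta)n})$. Lemma \ref{l.ratio}(ii) gives $|F(\varphi,z)-F(\varphi,z')|\le Ce^{-(1-\eta)n}$ for all $\varphi\in\cV$.

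Fix $\varphi\in\cV$ and a small ball of parameters $\xi$ for which $\varphi\circ h_\xi\in\cV$. By the last estimate and \eqref{e.bilip}, the parameters for which a given piece contains a zero of $F$ in $\cZ$ have measure at most $Ce^{-k(1-\eta)n}$. So the integral over $\xi$ of the number of such pieces is at most $Ce^{-k\eta n}$ times \eqref{e.pieces}. For large $n$, some $\xi$ in the ball therefore satisfies the bound \eqref{e.pieces}.

For each $n$, this bound is an open condition on $\varphi$, by compactness of $\cZ$. Hence, for each $n_1$, the maps satisfying it for some $n\ge n_1$ form an open and dense subset of $\cV$. Intersect over $n_1$.
\end{proof}

For each $X$, $k$ and rational $\eta\in(0,1)$, cover the regular pairs by countably many of the boxes $\cV\times\cZ$. Each box comes with a meager set of exceptional maps in $\cV$. There are countably many subshifts of finite type, so the union of all these sets is meager. We define $\cU^{**}$ to be its complement in $\cU$.

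\begin{proof}[Proof of Proposition \ref{p.slice}]
Suppose that the bound fails. Then there are $\gamma'>\gamma>\max\{0,2D(X)-1\}$, a sequence of $n\to\infty$, levels $t_n$, and sets
$$P_n\subset Y\cap\{|f-t_n|\le Ke^{-n}\}$$
with at least $e^{\gamma'n}$ points and at most one point in each $n$-square. Enlarging $X$, we may assume that it is of finite type.

\emph{Step 1: choice of a square.} An $i$-square contains at most $Ce^{C(n-i)}$ $n$-squares. Fix a small $\zeta>0$. Among the $i$-squares with $\zeta n\le i\le n$, choose $Q$ maximizing $\#(P_n\cap Q)e^{\gamma i}$. The maximum is at least $ce^{(\gamma'-C\zeta)n}$, as one sees from $i=\lceil\zeta n\rceil$. It is at most $Ce^{C(n-i)+\gamma n}$. So $i\to\infty$ and $n-i\to\infty$. By maximality, the uniform probability $\mu_n$ on $P_n\cap Q$ gives mass at most $e^{-\gamma j}$ to each $(i+j)$-square, for $0\le j\le n-i$.

\emph{Step 2: magnification.} Let $Q$ prescribe the coordinates in $[-p,q]$, and fix $\bar x\in P_n\cap Q$. For $x\in P_n\cap Q$, put
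$$a(x)=\varphi^q[\bar x,x],\qquad b(x)=\varphi^{-p}[x,\bar x].$$
Along a subsequence, $(a(\bar x),b(\bar x))$ converges to some $(a_0,b_0)$, and the image of $\mu_n$ under $(a,b)$ converges to a probability $\nu$ on $W^u(a_0)\times W^s(b_0)$. On its support, the future of $a$ and the past of $b$ occur in $X$. By Step 1 and \eqref{e.dist},
\begin{equation}\label{e.frostman}
\nu\{\text{the future of $a$ starts with $u$, the past of $b$ ends with $u'$}\}\le Ce^{-\gamma j}
\end{equation}
whenever $\lambda(u),\lambda(u')\ge j$.

Let $x,x'\in P_n\cap Q$. The quadrilateral with vertices $x,[x,x'],x',[x',x]$ has sides within angle $o(1)$ of $E^u_x$ and $E^s_x$. So it is a parallelogram up to an error $o(e^{-i})$. Also $f(x')-f(x)=O(e^{-n})=o(e^{-i})$. Expanding $f$ to first order at $x$, we get
\begin{equation}\label{e.line}
\|Df|_{E^u_x}\|\,\big|[x,x']-x\big|=\|Df|_{E^s_x}\|\,\big|[x',x]-x\big|+o(e^{-i}).
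\end{equation}
By transversality, both coefficients are bounded away from zero. By \eqref{e.metric}, the two distances are comparable to $e^{-i}|a(x)-a(x')|$ and $e^{-i}|b(x)-b(x')|$.

In the limit, $|a-a'|\asymp|b-b'|$ for $(a,b),(a',b')$ in $\operatorname{supp}\nu\cup\{(a_0,b_0)\}$. With \eqref{e.frostman}, this shows that the $a$-marginal of $\nu$ gives mass $O(\delta^\gamma)$ to balls of radius $\delta$. In particular, it has no atoms.

Fix $(a_*,b_*)\in\operatorname{supp}\nu$ with $a_*\ne a_0$. Take $x=\bar x$ in \eqref{e.line}, and note that $[\bar x,x']=\varphi^{-q}a(x')$ and $[x',\bar x]=\varphi^pb(x')$. Divide the identities for two choices of $x'$, and pass to the limit using Lemma \ref{l.ratio}. This yields
\begin{equation}\label{e.collinear}
\rho^u(a_0,a_*,a)=\rho^s(b_0,b_*,b)\qquad\text{for }(a,b)\in\operatorname{supp}\nu,\ a\ne a_0.
\end{equation}

\emph{Step 3: counting.} Fix $k$ and a rational $\eta\in(0,1)$. Choose $(a_i,b_i)$, $1\le i\le k$, independently with law $\nu$. Together with $a_0,a_*,b_0,b_*$, they form a random configuration $z$. By \eqref{e.collinear}, $F(\varphi,z)=0$ almost surely.

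Condition (I2) holds almost surely, by the bound on balls and the Borel--Cantelli lemma. So does (I1). Indeed, periodic points and the orbits of the other $a$-entries form a countable set. And if $a_i$ is on the orbit of a $b$-entry, then a tail of its future is a tail of the future of $b_0$, which leaves countably many possibilities in $W^u(a_0)$.

By Lemma \ref{l.regular}, $(\varphi,z)$ is almost surely regular. So one of our countably many boxes $\cV\times\cZ$ has $\varphi\in\cV$, and contains $z$ with positive probability. By \eqref{e.frostman}, each of its $n$-pieces has probability at most $Ce^{-k\gamma(1-\eta)n}$. Hence the zeros of $F$ in $\cZ$ meet at least $ce^{k\gamma(1-\eta)n}$ pieces, for every $n$. We compare this with \eqref{e.pieces}, using $D_{\varphi_1}(X)\le(1+\eta)D(X)$:
$$\gamma(1-\eta)\le c_5/k+2(1+\eta)D(X)-1+3\eta.$$
Letting $k\to\infty$ and $\eta\to0$ gives $\gamma\le2D(X)-1$, a contradiction.
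\end{proof}

\subsection{Genericity of $\cR_{\varphi,\Lambda}$}
The next statement follows \cite[\S2.3]{CMM}.

\begin{proposition}\label{p.R}
Let $\cR'$ be the set of $f\in C^r(M,\R)$ that have no critical point in $\Lambda$ and are transverse on every subshift of finite type $X\subset\Lambda$ with $2D(X)<1$. Then $\cR'$ is residual and $\cR'\subset\cR_{\varphi,\Lambda}$. If $\dim\Lambda<1$, then $\cR'=\cR_{\varphi,\Lambda}$ is open and dense.
\end{proposition}

\begin{proof}
The set $\cR'$ is defined by countably many open conditions. To see that each is dense, add a small linear form $\xi$ to $f$ in our coordinates near $\Lambda$.

A critical point in $\Lambda$ appears only if $-\xi\in Df(\Lambda)$. This is a null set, because $\Lambda$ has zero area and $Df$ is Lipschitz. Transversality fails at $x\in X$ only if $\xi$ lies on one of two lines. These lines depend on $x$ in a Lipschitz way, since $E^s$ and $E^u$ are $C^1$ on $\Lambda$ \cite[Appendix 1]{PT}. As $X$ has upper box dimension less than $1$, their union is null.

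The other assertions follow from $\dim\Lambda_t=2D(t)$ and the approximation of $\Lambda_t$ by subshifts of finite type.
\end{proof}

\subsection{End of the proof of Theorem \ref{t.A}}
Let $\varphi\in\cU^{**}$ and $f\in\cR_{\varphi,\Lambda}$. By Theorem \ref{t.B}, $d=\min\{1,2D\}$ is continuous and satisfies (b).

\smallskip
\emph{Proof of (a).} Both spectra meet $(-\infty,t)$ inside $f(\Lambda_t)$, which has dimension at most $d(t)$. For the lower bound we realize Markov values as Lagrange values, as in \cite{MR,CMM}.

Take $0<\sigma<\min\{D(t),1/2\}$. Let $t_2<t$ be the smallest level with $D(t_2)=\sigma$. By Proposition \ref{p.holder}, $D_v(t_2)=\sigma$ for some vertex $v$. Choose a bouquet $\cB$ at $v$ below $t_2$ with $\Delta(\cB)$ as close to $\sigma$ as we wish. It is below some $t_1<t_2$.

Since $D(t_1)<\sigma$, there is another bouquet at $v$ below $t_2$ with $\Delta>D(t_1)$. By Lemma \ref{l.bouquet}(ii), some concatenation of its loops passes through $\{f>t_1\}$. A long finite part of this concatenation is a loop $\omega$ at $v$ below $t_2$, with a position in its core at which $f>t_1$ for every extension.

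Let $Y\subset\Lambda_{t_2}$ be the set of points $x=\dots\omega_{-1}\omega\omega_1\dots$ from Lemma \ref{l.bouquet}(i). For $x\in Y$, the supremum of $f$ along the orbit is attained at a position in $\omega$. This supremum also belongs to $L_{\varphi,f}$: it is the upper limit of $f$ along any orbit whose future concatenates the blocks $\omega_{-n}\dots\omega_{-1}\omega\omega_1\dots\omega_n$ for $n=1,2,\dots$.

There are finitely many positions in $\omega$. So there are $j$ and $Y'\subset Y$ with
$$\dim Y'\ge2\Delta(\cB),\qquad f(\varphi^jY')\subset L_{\varphi,f}\cap(-\infty,t).$$
Now $f$ is transverse on $\Lambda_{t_2}$, and $2D(t_2)<1$. By Proposition \ref{p.slice}, for every $\eta>0$, the preimage in $\Lambda_{t_2}$ of an interval of length $e^{-n}$ is covered by $O(e^{\eta n})$ $n$-squares. Pulling back covers shows that $f$ does not decrease the dimension of any subset of $\Lambda_{t_2}$. Thus $\dim(L_{\varphi,f}\cap(-\infty,t))\ge2\Delta(\cB)$, and the right-hand side is as close to $d(t)$ as we wish.

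\smallskip
\emph{Proof of (c).} Let $\cI$ be the set of points of increase of $d$, a bounded set. Let $\cE$ consist of $\cE_0\cap\cI$ and of the first level where $d=1$, if there is one. It has the required finiteness property.

Let $t\in\cI\setminus\cE$ with $t>t_0$. Then $0<2D(t)<1$. For $t'>t$ close to $t$, we still have $2D(t')<1$, so $f$ is transverse on $\Lambda_{t'}$. Proposition \ref{p.slice}, with $X=Y=\Lambda_{t'}$, shows that $0$ is a slice exponent at $t$. By Proposition \ref{p.holder}, $\alpha(t)\ge2D(t)=d(t)$. At $t_0$ this inequality is trivial.

Conversely, let $t\in\cI$, and suppose that $d$ is $\gamma$-H\"older on a bounded open interval $I\ni t$, with $\gamma>0$. The set $d(I)$ is a non-degenerate interval, and it differs from $d(I\cap\cI)$ by a countable set. Therefore $\dim(I\cap\cI)\ge\gamma$. On the other hand, put $t'=\sup I$. The set $\Lambda_\tau$ is locally constant for $\tau\in I\setminus f(\Lambda_{t'})$, so $I\cap\cI\subset f(\Lambda_{t'})$. Hence $\gamma\le d(t')$. Shrinking $I$ gives $\alpha(t)\le d(t)$. \qed

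\subsection{An exceptional level}
We prove Proposition \ref{p.example} by making two parts of $\Lambda_t$ of equal dimension merge.

We first need a lower bound for loops. In the setting of Lemma \ref{l.main}, take $t=t_1$ and $D(t_1)<s\le2$. Let $\cL_*(s)$ be the maximum over $v$ of the weight of the loops at $v$ below $t_1$. By \eqref{e.crude}, Lemma \ref{l.main}(i) applies with some $R\le C(1+\log\cL_*(s))$. It gives $Z_{\Lambda_{t_1}}(s)\le C\cL_*(s)^C$. Since $Z_{\Lambda_{t_1}}(s)\ge c/(s-D(t_1))$, there is $\chi>0$ with
\begin{equation}\label{e.lower}
\cL_*(s)\ge c\,(s-D(t_1))^{-\chi}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p.example}]
Fix $g\in\cR'$. Adding a function that is locally constant near $\Lambda$ keeps $g$ in $\cR'$, and $f$ will have this form.

Take a small rectangle on which $g$ is strictly monotone along stable and unstable manifolds. For some $\ell$, it contains a horseshoe $\Lambda'$ of $\varphi^\ell$ that is a full shift on $14$ letters, such that the sets $\varphi^j\Lambda'$, $0\le j<\ell$, are disjoint. We may also assume that the scales of the letters are as large as we wish and differ by at most one. (In a full $2$-shift, pick words of a large common length that carry a marker and have the same integer part of the scale.)

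It suffices to work with $\varphi^\ell$ on $\Lambda'$. Indeed, we can make $f$ very negative near $\varphi^j\Lambda'$ for $0<j<\ell$, and very large away from the locally maximal set $\bigcup_j\varphi^j\Lambda'$. Then $\Lambda_t=\bigcup_j\varphi^j\Lambda'_t$ for the relevant $t$.

Divide the letters into a group $G_1$ of four letters, groups $G_2,G_3$ of two, a group $G_4$ of three, and single letters $b,o,b'$. Label them so that $b$ lies between the two letters of $G_2$ in the stable order, and $b'$ lies between those of $G_3$ in the unstable order. Call a transition \emph{allowed} if it stays in one $G_i$ or follows an arrow in
$$G_1\to b\to G_2\to o\to G_3\to b'\to G_4\to G_1.$$
By the choice of scales, $D_0:=D(G_4^\Z)$ satisfies
$$\max\{D(G_2^\Z),D(G_3^\Z)\}<D_0<D(G_1^\Z)<1/2.$$

Let $f_0$ equal $g$ where $x_0\in G_1$, and $g$ plus a large constant elsewhere. By continuity, its function $D$ takes the value $D_0$ at some level $t_*$. By \eqref{e.lower}, there is a vertex $v$ such that the loops at $v$ below $t_*$, for $f_0$, have weight at least $c(s-D_0)^{-\chi}$ along a sequence $s\downarrow D_0$. Their cores use only letters of $G_1$. Fix such a loop $u$ whose core has length $n\ge m$.

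Let $x^*$ minimize $g$ among the allowed sequences with $x_0=o$. Then $x^*$ has only letters of $G_2$ before $o$, and only letters of $G_3$ after it. Otherwise we could replace the nearest $b$ or $b'$, and everything beyond it, by letters of the adjacent group. This can move the point in either direction along its leaf, and so can decrease $g$.

Define $f=g+H$. We take $H(x)$ very large if $x_0x_1$ is not allowed, and otherwise
$$H(x)=\begin{cases}0&\text{if }x_{-n},\dots,x_n\in G_1,\\ t_*-g(x^*)&\text{if }x_0=o,\\ \text{very negative}&\text{in the remaining cases.}\end{cases}$$
For $t<t_*$ close to $t_*$, the sequences in $\Lambda'_t$ are allowed and avoid $o$. So every bouquet below $t$ uses a single group $G_i$, and $f=f_0$ on $G_1^\Z$. Also $G_4^\Z\subset\Lambda'_t$. By Proposition \ref{p.holder}, $D(t)=D_0$ for these $t$, and hence $D(t_*)=D_0$.

For large $R$, let $w_R$ be the word of the $R$-square of $x^*$. Consider the words
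$$u\,\omega\,u\,b\,w_R\,b'\,w,$$
where $\omega$ is a loop at $v$ below $t_*$ for $f_0$, and $w$ is a non-empty word in $G_4$. Distinct concatenations of these words are distinct words. Every bi-infinite concatenation lies in $\Lambda'_{t_*+Ce^{-R}}$. Indeed, $f\le g<t_*$ at the positions of $\omega$, $f\le t_*+Ce^{-R}$ at the letter $o$, and $H$ is very negative at all other positions.

Along our sequence of exponents, these words have weight at least
$$c\,(s-D_0)^{-\chi}\cdot e^{-2sR}\cdot(s-D_0)^{-1}.$$
If this exceeds $e^{sc_1}$, their concatenations have infinite weight by \eqref{e.dist}, and so $D(t_*+Ce^{-R})\ge s$. Taking the largest such $R$ gives
$$D\big(t_*+C(s-D_0)^{(1+\chi)/(2s)}\big)-D(t_*)\ge s-D_0.$$
Thus $t_*$ is a point of increase, and $\alpha(t_*)\le2D_0/(1+\chi)<2D_0=d(t_*)<1$. Finally, $\alpha(t_*)>0$ by Theorem \ref{t.A}(b).
\end{proof}

\end{document}
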